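\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\eps}{\epsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[The density theorem for continuous frames]
{A short proof of the density theorem for continuous frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We shorten the proof of the Mitkovski--Ramirez density theorem for
continuous frames, and of the criteria through which it is applied.
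Annular decay is needed for only one of the two measures, so the density
theorems in reproducing kernel Hilbert spaces follow without a packing
argument. We also show that an integrability condition left implicit in
the original statement cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

Adding the entries of a finite matrix by rows or by columns gives the same
total. If we add only the rows, or only the columns, with indices in a set
$B$, the totals may differ, but only through entries with one index inside
$B$ and the other outside. Many necessary density conditions for sampling
and interpolation come down to this observation. The model result is due to
Landau~\cite{Lan}, who studied eigenvalues of concentration operators.
Ramanathan and Steger~\cite{RS} compared dimensions of subspaces instead.
Arguments by double counting go back to Kolountzakis and
Lagarias~\cite{KL}, and appear in the work of Iosevich and
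Kolountzakis~\cite{IK}, Balan, Casazza, Heil and Landau~\cite{BCHL}, and
Nitzan and Olevskii~\cite{NO}. F\"uhr, Gr\"ochenig, Haimi, Klotz and
Romero~\cite{Fuhr} carried them to general reproducing kernel Hilbert
spaces (RKHS). Mitkovski and Ramirez~\cite[Theorem~3.2]{MR} then proved a
theorem about two continuous frames from which the RKHS results follow.
The recent work~\cite{BV} uses the same scheme.

In this paper we simplify the proof of the Mitkovski--Ramirez theorem and
the passage from it to sampling and interpolation. We add the same number
to both terms of the localization hypothesis, and read every conclusion off
the resulting inequality. For the abstract theorem alone the saving is
modest: the original proof is already short, and ours is a more direct form
of the same double count, not a new method.

The larger saving is in the verification of the hypothesis. The proofs
in~\cite{Fuhr} and \cite[Theorem~4.1]{MR} count the sampling points in a
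spherical shell. This takes a local doubling lemma, a relative separation
lemma and a maximal packing argument
\cite[Lemmas~3.2, 3.7 and~3.4]{Fuhr}, and the count is quoted again
in~\cite{BV}. We place the whole shell in the other variable, and these
three steps disappear. One estimate then replaces Propositions~3.3 and~3.5
and Remark~3.6 of~\cite{MR}, under weaker assumptions.

Our statement spells out the absolute integrability on which the use of
Fubini's theorem in~\cite{MR} relies. The last section shows that the
theorem is false if this condition is dropped. No result from the papers
above is used in our proofs.

\section{Preliminaries}

Let $(X,d)$ be a metric space with $\sigma$-finite Borel measures $\mu$ and
$\nu$, and let $\HH$ be a Hilbert space. Inner products of the vectors
below are assumed to be jointly measurable in their indices. For separable
$\HH$ this follows from weak measurability. Pointwise hypotheses are needed
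only almost everywhere.

A family $\{f_y\}_{y\in(X,\mu)}$ in a closed subspace $\FF\subseteq\HH$ is
a \emph{continuous frame} for $\FF$ if
$\int_X\abs{\ip{h}{f_y}}^2d\mu(y)$ is comparable to $\norm{h}^2$ for
$h\in\FF$. It is \emph{Parseval} if the two are equal. The formula
$\ip{Sh}{k}=\int_X\ip{h}{f_y}\ip{f_y}{k}\,d\mu(y)$ defines a positive
invertible operator on $\FF$, and the vectors $\tf_y=S^{-1}f_y$ form the
\emph{canonical dual frame}. If $P_\FF$ is the orthogonal projection onto
$\FF$, then for all $h,k\in\HH$
\begin{equation}\label{rec}
\int_X\ip{h}{f_y}\ip{\tf_y}{k}\,d\mu(y)=\ip{P_\FF h}{k}
=\int_X\ip{h}{\tf_y}\ip{f_y}{k}\,d\mu(y).
\end{equation}
Indeed, the two integrals are $\ip{SP_\FF h}{S^{-1}P_\FF k}$ and
$\ip{SS^{-1}P_\FF h}{P_\FF k}$.

\subsection{Densities}
Balls are open. A statement holds \emph{for all large balls} if it holds
for $B(a,r)$ whenever $r$ exceeds a threshold independent of $a$. The
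notation $o(\cdot)$ is uniform in the same sense. We write $w\mu$ for the
set function $B\mapsto\int_Bw\,d\mu$.

\begin{definition}
For a set function $\alpha$ defined on large balls, put
\[
D^+_\mu(\alpha)=\limsup_{r\to\infty}\sup_{a\in X}
\frac{\abs{\alpha(B(a,r))}}{\mu(B(a,r))},\qquad
D^-_\mu(\alpha)=\liminf_{r\to\infty}\inf_{a\in X}
\frac{\abs{\alpha(B(a,r))}}{\mu(B(a,r))}.
\]
Whenever these symbols are used, the denominators are understood to be
positive and finite for all large balls.
\end{definition}

\section{The density theorem for continuous frames}

Let $\{f_y\}_{y\in(X,\mu)}$ and $\{g_x\}_{x\in(X,\nu)}$ be continuous
frames for closed subspaces $\FF$ and $\GG$ of $\HH$. Set
\[
u(y)=\ip{P_\GG\tf_y}{f_y},\qquad v(x)=\ip{P_\FF g_x}{\tg_x},
\]
\[
\Phi(x,y)=\ip{g_x}{f_y}\ip{\tf_y}{\tg_x},\qquad
m(E)=\iint_E\Phi(x,y)\,d\nu(x)\,d\mu(y).
\]

\begin{thm}[{\cite[Theorem~3.2]{MR}}]\label{main}
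Suppose that the two frames satisfy the following conditions.
\begin{itemize}
\item[(I)] $\Phi$ is integrable on $B\times X$ and on $X\times B$ for all
large balls $B$.
\item[(L)] For each $\eps>0$, all large balls $B$ satisfy
\[
\abs{m(B^c\times B)-m(B\times B^c)}\le\eps\,(\mu+\nu)(B).
\]
\end{itemize}
Then:
\begin{itemize}
\item[(i)] If $\abs{v}\le1$, then $D^\pm_\mu(\nu)\ge D^\pm_\mu(u\mu)$.
\item[(ii)] If $u\ge1$, then $D^\pm_\nu(\mu)\le D^\pm_\nu(v\nu)$.
\item[(iii)] If $\abs{v}\le1$ and $u\ge1$, then $D^-_\mu(\nu)\ge1$ and
$D^+_\nu(\mu)\le1$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $0<\eps<1$. Adding $m(B\times B)$ to both terms in (L) turns them into
$m(X\times B)$ and $m(B\times X)$. By Fubini's theorem and~\eqref{rec},
these are $\int_Bu\,d\mu$ and $\int_Bv\,d\nu$. So for all large balls
\[
\abs{\int_Bu\,d\mu}\le\abs{\int_Bv\,d\nu}+\eps\mu(B)+\eps\nu(B).
\]
If $\abs v\le1$, the first term on the right is at most $\nu(B)$, and we
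divide by $\mu(B)$. If $u\ge1$, the left side is at least $\mu(B)$, which
is therefore finite, and we divide by $\nu(B)$. This gives, respectively,
\[
D^\pm_\mu(u\mu)\le(1+\eps)D^\pm_\mu(\nu)+\eps,\qquad
(1-\eps)D^\pm_\nu(\mu)\le D^\pm_\nu(v\nu)+\eps.
\]
Under both assumptions we get $(1-\eps)\mu(B)\le(1+\eps)\nu(B)$. Letting
$\eps\to0$ proves (i), (ii) and (iii).
\end{proof}

\begin{rem}\label{sym}
The proof uses only that $u\mu$ and $v\nu$ are the two marginals of $m$.
This way of viewing a double count is borrowed from the mass transport
principle, see for instance~\cite{BS}. Exchanging the two frames transposes
and conjugates $\Phi$, so (I) and (L) are symmetric in the frames.
\end{rem}

We turn to the verification of (I) and (L). For $B=B(a,r)$ and
$0\le\rho<r$, put $B_\pm=B(a,r\pm\rho)$. Define a positive measure on
$X\times X$ by
\[
\pi(E)=\iint_E\abs{\ip{g_x}{f_y}}^2d\nu(x)\,d\mu(y).
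\]

\begin{prop}\label{shell}
Let $\norm{f_y}$ and $\norm{g_x}$ be bounded, and let $\mu$ and $\nu$ be
finite on balls. Then \textup{(I)} holds. If, moreover, for each $\eps>0$
there is $\rho\ge0$ such that all large balls satisfy
\begin{equation}\label{S}
\mu(B_+\setminus B_-)+\pi(B^c\times B_-)+\pi(B\times B_+^c)
\le\eps\,(\mu+\nu)(B),
\end{equation}
then \textup{(L)} holds.
\end{prop}

\begin{proof}
Define $\tilde\pi$ like $\pi$, using the dual frames, which are also
bounded. The upper frame bounds give $M\ge1$ such that both $\pi$ and
$\tilde\pi$ assign mass at most $M\nu(A)$ to $A\times X$ and at most
$M\mu(A)$ to $X\times A$, for every Borel set $A$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{CS}
\iint_E\abs{\Phi}\,d\nu\,d\mu\le\pi(E)^{1/2}\,\tilde\pi(E)^{1/2},
\end{equation}
and (I) follows. Now take $E=(B^c\times B)\cup(B\times B^c)$. Then
$\tilde\pi(E)\le M(\mu+\nu)(B)$. Sorting the points $(x,y)\in E$ by the
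position of $y$, we get
\[
E\subseteq\bigl(X\times(B_+\setminus B_-)\bigr)
\cup(B^c\times B_-)\cup(B\times B_+^c),
\]
so $\pi(E)\le M\eps(\mu+\nu)(B)$ by~\eqref{S}. By~\eqref{CS}, the left side
of (L) is at most $M\sqrt\eps\,(\mu+\nu)(B)$.
\end{proof}

The case $\rho=0$ is \cite[Proposition~3.3]{MR}, where the Cauchy--Schwarz
step also appears. The advantage of~\eqref{S} is that the shell is never
measured with $\nu$.

\begin{definition}
A measure $\mu$ has \emph{annular decay} if, for each fixed $\rho>0$,
we have $\mu(B_+\setminus B)=o(\mu(B))$.
\end{definition}

Uniformity in the center is part of the definition in~\cite{Fuhr} and is
used in the proofs in~\cite{MR}. Applying the definition to $B_-$ and
$2\rho$ gives $\mu(B_+\setminus B_-)=o(\mu(B))$.

\begin{cor}\label{tails}
Let $\norm{f_y}$ and $\norm{g_x}$ be bounded, let $\mu$ and $\nu$ be finite
on balls, and let $\mu$ have annular decay. If
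\[
\sup_{y}\int_{B(y,\rho)^c}\abs{\ip{g_x}{f_y}}^2d\nu(x)
\quad\text{and}\quad
\sup_{x}\int_{B(x,\rho)^c}\abs{\ip{g_x}{f_y}}^2d\mu(y)
\]
tend to $0$ as $\rho\to\infty$, then \textup{(I)} and \textup{(L)} hold.
\end{cor}

\begin{proof}
Choose $\rho$ so that both suprema are at most $\eps/2$. Since
$d(x,y)>\rho$ on $B^c\times B_-$ and on $B\times B_+^c$, the last two terms
in~\eqref{S} are at most $\frac\eps2\mu(B)$ and $\frac\eps2\nu(B)$. The
first is $o(\mu(B))$.
\end{proof}

\begin{rem}
Proposition~3.5 and Remark~3.6 of~\cite{MR} also assume that shells have
small $\nu$-measure. There $B\times B^c$ is estimated with the outer shell,
as above, and $B^c\times B$ is treated by symmetry, which brings in $\nu$.
The division into an inner ball, a shell and an exterior is the one used
in~\cite{Fuhr}, where it is applied to the discrete variable.
\end{rem}

\section{Application: Sampling and interpolation in RKHS}

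Let $\HH\subseteq L^2(X,\sigma)$ be a RKHS, so that its kernels
$\{K_x\}_{x\in(X,\sigma)}$ form a Parseval frame. Assume that $\sigma$ is
finite on balls and has annular decay, and that $\kappa(x)=\norm{K_x}^2$
satisfies $0<C_1\le\kappa\le C_2$. Let $n_\Gamma$ be the counting measure
of a countable set $\Gamma\subseteq X$.

\begin{thm}\label{rkhs}
Assume one of the following.
\begin{itemize}
\item[(a)] As $\rho\to\infty$,
\[
\sup_x\int_{B(x,\rho)^c}\abs{\ip{K_x}{K_y}}^2d\sigma(y)\to0,\qquad
\sup_y\sum_{\gamma\in\Gamma\setminus B(y,\rho)}
\abs{\ip{K_\gamma}{K_y}}^2\to0.
\]
\item[(b)] For some $\rho,C>0$ the balls $B(\gamma,\rho)$,
$\gamma\in\Gamma$, are disjoint and
\[
\abs{\ip{h}{K_\gamma}}^2\le
C\int_{B(\gamma,\rho)}\abs{\ip{h}{K_x}}^2d\sigma(x),
\qquad h\in\HH,\ \gamma\in\Gamma.
\]
In addition,
\[
\omega(B):=\int_{B^c}\int_B\abs{\ip{K_x}{K_y}}^2d\sigma(x)\,d\sigma(y)
=o(\sigma(B)).
\]
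\end{itemize}
If $\{K_\gamma\}_{\gamma\in\Gamma}$ is a frame for $\HH$, then
$D^\pm_\sigma(n_\Gamma)\ge D^\pm_\sigma(\kappa\sigma)$. If it is a Riesz
sequence, then $D^\pm_\sigma(n_\Gamma)\le D^\pm_\sigma(\kappa\sigma)$.
\end{thm}

Case (a) is \cite[Theorem~2.2]{Fuhr}, in the form given
in~\cite[Theorem~4.1]{MR}. Case (b), applied to the normalized kernels
$K_x/\norm{K_x}$ and the measure $\norm{K_x}^2d\sigma(x)$, gives
\cite[Theorem~4.2]{MR}.

\begin{proof}
Take $f_y=K_y$, $\mu=\sigma$ and $\FF=\HH$. Take $g_\gamma=K_\gamma$ on
$\Gamma$, $g_x=0$ elsewhere, and $\nu=n_\Gamma$. Under either assumption on
$\{K_\gamma\}$, this is a frame for its closed span $\GG$.

We first check that $n_\Gamma$ is finite on balls. There are $\rho,c>0$
with $\int_{B(\gamma,\rho)}\abs{\ip{K_\gamma}{K_y}}^2d\sigma(y)\ge c$ for
all $\gamma\in\Gamma$. In case (a) this holds because the integral over $X$
is at least $C_1$, and in case (b) we take $h=K_\gamma$. Summing over
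$\gamma\in\Gamma\cap B$ and using the upper frame bound, we get
$c\,n_\Gamma(B)\le\pi(X\times B_+)\lesssim\sigma(B_+)<\infty$.

In case (a), conditions (I) and (L) follow from Corollary~\ref{tails}. In
case (b), the ball $B(\gamma,\rho)$ misses $B_-$ if $\gamma\notin B$ and
lies in $B_+$ if $\gamma\in B$. Taking $h=K_y$, summing in $\gamma$ and
integrating in $y$ gives
\[
\pi(B^c\times B_-)\le C\omega(B_-),\qquad
\pi(B\times B_+^c)\le C\omega(B_+).
\]
By (b) and annular decay, all three terms in~\eqref{S} are $o(\sigma(B))$,
so Proposition~\ref{shell} applies.

If $\{K_\gamma\}$ is a frame for $\HH$, then $u=\kappa$. By~\eqref{rec} and
the self-adjointness of the frame operator,
\[
v(\gamma)=\ip{g_\gamma}{\tg_\gamma}
=\sum_{\gamma'\in\Gamma}\abs{\ip{g_\gamma}{\tg_{\gamma'}}}^2
\ge\abs{v(\gamma)}^2.
\]
Thus $\abs v\le1$, and Theorem~\ref{main}(i) gives the claim.

If $\{K_\gamma\}$ is a Riesz sequence, then
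$\ip{\tg_\gamma}{g_\gamma}=1$ by biorthogonality, and
$0\le\ip{P_\GG K_y}{K_y}\le\kappa(y)$. The claim follows from
Theorem~\ref{main}(ii) with the two frames exchanged, as
Remark~\ref{sym} allows.
\end{proof}

\section{Final remark}

Condition (I) is not written in \cite[Theorem~3.2]{MR}. The proof there
applies Fubini's theorem on $B\times X$ and on $B^c\times B$, and
integrability on these two sets is exactly (I). We show that the theorem
fails without it, even for finite measures. The example is built from a
nonzero idempotent with zero diagonal. Such operators were characterized by
Loreaux and Weiss~\cite{LW}, and we construct one directly.

Let $\HH=\bigoplus_{j\ge1}\mathbb C^2$, with standard basis $p_j,q_j$ in
the $j$th summand. Let $\FF$ be the closed span of the $p_j$, and put
\[
T=\bigoplus_{j\ge1}\begin{pmatrix}1&-1\\-1&2\end{pmatrix},\qquad
Q=T^{-1}P_\FF T=\bigoplus_{j\ge1}\begin{pmatrix}2&-2\\1&-1\end{pmatrix}.
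\]
Divide the basis into the triples $(p_j,q_{2j-1},q_{2j})$, and then
exchange $p_1$ with $p_3$. Each triple $(p,q,q')$ now comes from three
different summands, so the compression of $Q$ to its span is
$\operatorname{diag}(2,-1,-1)$. Replace each triple by the three vectors
$(p+\zeta q+\zeta^2q')/\sqrt3$ with $\zeta^3=1$. This produces an
orthonormal basis $\{b_n\}_{n\ge1}$ of $\HH$ with $\ip{Qb_n}{b_n}=0$ for
all $n$.

Let $X=\{1,2,\dots\}$, with distance $1$ between distinct points, and put
\[
\mu(\{n\})=2^{-n},\qquad \nu=\tfrac12\mu,\qquad
f_n=2^{n/2}p_n,\qquad g_n=2^{(n+1)/2}\,Tb_n.
\]
Then $\{f_n\}$ is a Parseval frame for $\FF$, and $\{g_n\}$ is a frame for
$\GG=\HH$ with frame operator $TT^*$. Hence
$\tg_n=2^{(n+1)/2}(T^*)^{-1}b_n$, and
\[
u(n)=2^n\ge1,\qquad v(n)=2^{n+1}\ip{Qb_n}{b_n}=0.
\]
Every ball of radius greater than $1$ has empty complement, so both terms
in (L) vanish. All the hypotheses of Theorem~\ref{main}(iii) except (I)
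hold, and yet $D^-_\mu(\nu)=\frac12$ and $D^+_\nu(\mu)=2$.

\begin{thebibliography}{99}

\bibitem{BCHL} R.~Balan, P.~G.~Casazza, C.~Heil and Z.~Landau,
\emph{Density, overcompleteness, and localization of frames. I. Theory},
J. Fourier Anal. Appl. \textbf{12} (2006), 105--143.

\bibitem{BS} I.~Benjamini and O.~Schramm,
\emph{Percolation in the hyperbolic plane},
J. Amer. Math. Soc. \textbf{14} (2001), 487--507.

\bibitem{BV} M.~Bownik and J.~T.~van Velthoven,
\emph{Frame redundancy and Beurling density}, arXiv:2509.11887.

\bibitem{Fuhr} H.~F\"uhr, K.~Gr\"ochenig, A.~Haimi, A.~Klotz and
J.~L.~Romero, \emph{Density of sampling and interpolation in reproducing
kernel Hilbert spaces}, J. London Math. Soc. \textbf{96} (2017);
arXiv:1607.07803.

\bibitem{IK} A.~Iosevich and M.~N.~Kolountzakis,
\emph{A Weyl type formula for Fourier spectra and frames},
Proc. Amer. Math. Soc. \textbf{134} (2006), 3267--3274.

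\bibitem{KL} M.~N.~Kolountzakis and J.~C.~Lagarias,
\emph{Structure of tilings of the line by a function},
Duke Math. J. \textbf{82} (1996), 653--678.

\bibitem{Lan} H.~J.~Landau,
\emph{Necessary density conditions for sampling and interpolation of
certain entire functions}, Acta Math. \textbf{117} (1967), 37--52.

\bibitem{LW} J.~Loreaux and G.~Weiss,
\emph{Diagonality and idempotents with applications to problems in operator
theory and frame theory}, J. Operator Theory \textbf{75} (2016);
arXiv:1410.7441.

\bibitem{MR} M.~Mitkovski and A.~Ramirez,
\emph{Density results for continuous frames}, arXiv:1702.05285.
Statements and numbering refer to the version of February 2017.

\bibitem{NO} S.~Nitzan and A.~Olevskii,
\emph{Revisiting Landau's density theorems for Paley--Wiener spaces},
C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 509--512.

\bibitem{RS} J.~Ramanathan and T.~Steger,
\emph{Incompleteness of sparse coherent states},
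Appl. Comput. Harmon. Anal. \textbf{2} (1995), 148--153.

\end{thebibliography}

\end{document}
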